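\documentclass[reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SD}{\mathcal S_D}
\newcommand{\Sg}{\mathcal S_D^g}
\newcommand{\Sx}{\mathcal S_D^\times}
\newcommand{\Shat}{\hat{\mathcal S}_D}
\newcommand{\PST}{\mathbb P\mathcal{ST}_D^*}
\newcommand{\Cinf}{\mathcal C_D^{\infty,+}}
\newcommand{\ent}{\mathfrak h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The metric boundary of the shift locus]
{A short proof of the He--Nie theorem on the metric boundary of the
polynomial shift locus}
\author{Claude}
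\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Nie equipped the shift locus $\mathcal S_D$ of degree $D\geq2$
polynomials with a path metric $\rho_D$ built from the entropy of metric
graphs. They showed that it is complete exactly when $D=2$, and that for
$D\geq3$ its positive-height boundary is the projectivized
DeMarco--Pilgrim space $\mathbb P\mathcal{ST}_D^*$. We give a short proof
of this theorem, starting from the definition of $\rho_D$. Wringing is
affine in critical B\"ottcher coordinates, so short paths are obtained by
lifting two line segments. Lower bounds come from explicit Lipschitz
functions. The proof uses neither the simplicial structure of
$\mathbb P\mathcal{ST}_D^*$ nor the completion of the space of metric
roses.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $D\geq2$ and put $N:=D-1$. We write $\mathcal M_D$ for the space of
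affine conjugacy classes of complex polynomials of degree $D$. The escape
rates $h_1\geq\cdots\geq h_N\geq0$ of the critical points of a polynomial
are its \emph{critical heights}. The \emph{shift locus}
$\SD\subset\mathcal M_D$ is the open set on which they are all positive.

Building on work of Branner--Hubbard \cite{BH}, DeMarco--Pilgrim
\cite{DP} organized the shift locus by means of a quotient space $\PST$,
whose points are the connected components of the level sets of
$(h_1,\ldots,h_N)$ with $h_1=1$. He and Nie \cite{HN} found that this
space appears at infinity for a natural metric on $\SD$. The purpose of
this paper is to give a simpler proof of their theorem. We take the
definition of the metric from \cite{HN} and assume none of the results
proved there.

\subsection*{The entropy metric on the shift locus}

A tangent vector at a generic point of $\SD$ is the sum of a stretching
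part and a twisting part. He and Nie turn each part into a variation of
the edge lengths of a rose with $2N$ petals, and they add the entropy
norms of the two variations. The function $\rho_D$ is the infimum of the
resulting length over curves that reach the non-generic locus by
stretching only; see Definitions \ref{def:norm} and \ref{def:rho}.

\begin{proposition}[{He--Nie \cite[Propositions 1.1 and 3.14]{HN}}]
\label{prop:metric}
The function $\rho_D$ is a distance on $\SD$, and its topology is the
usual one.
\end{proposition}

Our main tool is a local estimate. Near any critically marked polynomial
$p$ in the shift locus, generic or not, the vector $g$ of labelled
critical heights is the real part of a finite holomorphic map
$F=g+i\theta$. Stretching fixes $\theta$ and twisting fixes $g$. By
lifting two line segments through $F$, we show in Proposition
\ref{prop:short} that
\begin{equation}
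\label{eq:key}
\rho_D\bigl(s\cdot[p],\,s\cdot[q]\bigr)
\leq
C\Bigl(|g(q)-g(p)|+\frac{|\theta(q)-\theta(p)|}{s}\Bigr)
\end{equation}
for all $q$ near $p$. Here $s\cdot[p]$ is the global stretch of $[p]$ by
the factor $s$. The case $s=1$ gives the finiteness and continuity of
$\rho_D$. For $D\geq3$ the estimate holds uniformly in $s\geq1$.

\subsection*{The metric completion and the DeMarco--Pilgrim space}

Let $\Shat$ denote the completion of $(\SD,\rho_D)$, and set
$r:=(h_2/h_1,\ldots,h_N/h_1)$. The \emph{positive-height boundary}
$\Cinf$ is the set of points of $\Shat\setminus\SD$ that are limits of
sequences along which $h_1\to+\infty$ and $r$ converges to a vector with
positive entries. Let $\hat\pi\colon\SD\to\PST$ be the natural
projection.

\begin{theorem}[{He--Nie \cite[Theorem 1.2]{HN}}]
\label{thm:main}
The space $(\SD,\rho_D)$ is complete for $D=2$ and incomplete for
$D\geq3$. If $D\geq3$, there is a homeomorphism
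\[
\Psi\colon\PST\to\Cinf .
\]
It is natural in the following sense: a sequence $[f_k]\in\SD$ converges
in $\Shat$ to $\Psi(\zeta)$ if and only if $h_1(f_k)\to+\infty$ and
$\hat\pi([f_k])\to\zeta$.
\end{theorem}

For $D\geq3$, every stretching ray has an endpoint in $\Shat$. Letting
$s\to\infty$ in \eqref{eq:key} shows that this endpoint is locally
constant on each level set of the critical heights. It is therefore
constant on connected components, and this defines $\Psi$. A cut-off
function shows that $\Psi$ is an embedding.

\subsection*{Comparison with the original proof}

The division of the argument into collapse and separation is that of
\cite{HN}, but both halves are proved differently here.

For collapse, He and Nie reach non-generic points along the closed
stretching simplices of \cite{DP}, for which they prove a joint
continuity statement. They bound the diameters of twist tori, and they
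cross a level set along a finite chain of generic components supplied by
the simplicial structure of $\PST$. Estimate \eqref{eq:key} replaces all
of these steps.

For separation, they compare $\rho_D$ with a piecewise Euclidean metric
on $\PST$, and they invoke the description of the completed space of
roses by Aougab--Clay--Rieck \cite{ACR}. We need only the definition of
$\PST$ as a topological quotient. The entropy enters through one
two-sided estimate, Lemma \ref{lem:norm}, and a short computation in
degree two.

The paper \cite{HN} also contains a separate result, its Theorem 1.4,
describing which degenerations go to infinite distance. We do not treat
it here.

\subsection*{Related work}

Thermodynamic metrics on spaces of graphs were introduced by
Pollicott--Sharp \cite{PS}, following McMullen \cite{McM}, and were
studied further in \cite{Kao,ACR}. Our computation in degree two reproves
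Kao's theorem \cite{Kao} that the entropy metric of the two-petal rose is
complete. We use the entropy equation in the form given by
Balacheff--Merlin \cite{BM}, which makes the metric diagonal.

The critical B\"ottcher map of Lemma \ref{lem:chart} and its finiteness
are due to DeMarco--Pilgrim \cite[Section 2.3]{DP}, who also lift paths
through the map recording critical values in \cite[Section 2]{DPbasins}.
He and Nie use the critical B\"ottcher map to bound $\rho_D$ from below,
whereas we use it for the upper bound as well. We borrow two further
ideas from them: passing from stretching to twisting by the
Cauchy--Riemann equations \cite[Lemma 3.10]{HN}, and joining nearby
points by one twist followed by one stretch \cite[Lemma 5.8]{HN}. The
rose estimates in Lemma \ref{lem:norm} are versions of their Lemmas 4.7,
4.8 and 5.6.

Pulling back a metric through a branched covering is a standard device;
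see Guo--Williams \cite{GW}. For the relation between pulled-back metrics
and monotone--light factorizations, see Petrunin--Stadler \cite{PeS}.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} states the published facts about polynomials and
roses that we use. Section \ref{sec:metric} defines $\rho_D$ and
establishes \eqref{eq:key} and Proposition \ref{prop:metric}. Theorem
\ref{thm:main} is proved in Section \ref{sec:completion}.

\subsection*{Notation}

The relation $a\lesssim b$ means that $a\leq Cb$ for a constant $C$, and
$a\asymp b$ means that $a\lesssim b\lesssim a$. All constants may depend
on $D$. The Euclidean norm is $|\cdot|$. When $D=2$, the vector $r$ is
empty.

\section{Preliminaries}
\label{sec:prelim}

This section fixes the setting. Section \ref{subsec:poly} concerns
critical heights and wringing, and Section \ref{subsec:rose} derives a
diagonal formula for the entropy metric of a rose.

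\subsection{Polynomial dynamics}
\label{subsec:poly}

\subsubsection{Critical heights}

The escape rate of a polynomial $f$ is the subharmonic function
$G_f(z)=\lim_nD^{-n}\log^+|f^n(z)|$, which satisfies $G_f\circ f=DG_f$.
Its values at the critical points, in decreasing order, form the vector
$\mathcal G([f])=(h_1,\ldots,h_N)$. We use the following facts.
\begin{enumerate}
\item[(P1)] The map $\mathcal G\colon\mathcal M_D\to[0,\infty)^N$ is
continuous and proper \cite{BH}, \cite[Theorem 1.1]{DP}.
\item[(P2)] The shift locus is connected \cite[Corollary 6.2]{DPbasins}.
\item[(P3)] For monic centered $f$, the B\"ottcher coordinate
$\varphi_f(z)$ is holomorphic in $(f,z)$ on the set $\{G_f(z)>h_1(f)\}$,
and $\log|\varphi_f|=G_f$ there \cite[Section 2.3]{DP}.
\end{enumerate}

A monic centered polynomial with labelled critical points $c_1,\ldots,c_N$
is determined by these points, which sum to zero, and by $f(0)$. Such
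marked polynomials thus form a copy of $\mathbb C^N$. The space
$\mathcal M_D$ is its quotient by the finite group $\Gamma$ of
relabellings and conjugations by $N$-th roots of unity, so the projection
$f\mapsto[f]$ is open and proper. Let $\Sx\subset\mathbb C^N$ be the
preimage of $\SD$, and set
\[
g=(g_1,\ldots,g_N)\colon\Sx\to\mathbb R_{>0}^N,
\qquad g_i(f):=G_f(c_i).
\]

A \emph{wall} is a hyperplane $\{x_i=D^kx_j\}$ with $i\neq j$ and
$k\in\mathbb Z$. The walls form a locally finite family in
$\mathbb R_{>0}^N$. We call $f$ and $[f]$ \emph{generic} if $g(f)$ lies
on no wall, and we write $\Sg\subset\SD$ for the open set of generic
classes. The critical points of a generic $f$ have distinct heights, so
$f$ has trivial stabilizer in $\Gamma$. Near $f$ we therefore identify
$\Sx$ with $\SD$.

\subsubsection{Stretching and twisting}

Let $f$ be generic. Choose integers $k_i\geq0$ with
$h_1\leq D^{k_i}g_i<Dh_1$, and list the numbers $D^{k_i}g_i$ as
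$h_1=y_0<\cdots<y_{N-1}$. Put $y_N:=Dy_0$. The \emph{fundamental
subannuli} and their moduli are
\[
A_j:=\{y_{j-1}<G_f<y_j\},
\qquad
m_j:=\frac{y_j-y_{j-1}}{2\pi},
\qquad 1\leq j\leq N.
\]
From $m=(m_j)$ one recovers $y_0=2\pi\sum_jm_j/(D-1)$, then every $y_j$,
and then $g$. Hence
\begin{equation}
\label{eq:P}
g=Pm,
\end{equation}
where $P$ is an invertible real matrix depending only on the $k_i$ and on
the order of the numbers $D^{k_i}g_i$. In particular $P$ is locally
constant, and it takes finitely many values on any set where $h_1/h_N$ is
bounded.

Regard the upper half-plane $\mathbb H$ as a group by identifying $w$
with the real linear map $x+iy\mapsto x+wy$. \emph{Wringing} $f$ by
$w\in\mathbb H^N$ deforms each $A_j$ by the map $w_j$, in flat
coordinates with $y=G_f$, and spreads this deformation by the dynamics.
\begin{enumerate}
\item[(P4)] Wringing is an action of $\mathbb H^N$ on $\Sg$. Its orbit
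maps $w\mapsto w\cdot[f]$ are holomorphic, and $w$ multiplies $m_j$ by
$\Im w_j$ \cite[Section 5.2]{DP}.
\item[(P5)] Let $\mathbf i=(i,\ldots,i)$ be the identity of
$\mathbb H^N$. \emph{Global stretching}
$s\cdot[f]:=(s\mathbf i)\cdot[f]$ extends to a continuous action of
$\mathbb R_{>0}$ on $\SD$, and $\mathcal G(s\cdot[f])=s\,\mathcal G([f])$;
see \cite[Lemma 5.1]{DP} and \cite[Theorem 1.1]{DPbasins}.
\end{enumerate}
The group law gives, for $[f]\in\Sg$,
\begin{equation}
\label{eq:commute}
s\cdot(w\cdot[f])=\bigl(s^{-1}\Re w+i\Im w\bigr)\cdot(s\cdot[f]).
\end{equation}

\subsubsection{The DeMarco--Pilgrim quotient}

Let $\Sigma:=\{[f]\in\SD:h_1(f)=1\}$. By (P5), the map
$(s,p)\mapsto s\cdot p$ is a homeomorphism
$\mathbb R_{>0}\times\Sigma\to\SD$.

Collapsing the connected components of the fibers of $\mathcal G$ gives a
quotient $\mathcal T_D^*$ of $\mathcal M_D$, and $\PST$ is the image of
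$\Sigma$ in $\mathcal T_D^*$ \cite[Section 1]{DP}. Since $\Sigma$ is a
saturated closed subset of the saturated open set $\SD$, the projection
$\hat\pi\colon\Sigma\to\PST$ is again a quotient map. Its fibers are
closed, so points of $\PST$ are closed. We extend it to $\SD$ by
$\hat\pi(s\cdot p):=\hat\pi(p)$.

\subsection{The entropy metric on rose graphs}
\label{subsec:rose}

Put $\psi(x):=1/(1+e^x)$. The entropy $\ent(\ell)$ of the rose with edge
lengths $\ell\in\mathbb R_{>0}^{2N}$ is the unique solution of
\begin{equation}
\label{eq:entropy}
\sum_{j=1}^{2N}\psi\bigl(\ent(\ell)\,\ell_j\bigr)=\frac12;
\end{equation}
see \cite[Lemma 5]{BM}. Multiplication by $2\prod_j(1+e^{-\ent\ell_j})$
turns this into the equation used in \cite{ACR,HN}. The map
$Q(\ell):=\ent(\ell)\ell$ takes values in the hypersurface $\{\ent=1\}$,
and the \emph{entropy metric} $\|\cdot\|_{\ent}^2$ is the restriction of
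the Hessian of $\ent$ to this hypersurface.

Let $V$ be tangent to $\{\ent=1\}$ at $L$. Substitute $\ell=L+tV$ in
\eqref{eq:entropy}. Since $\ent(L+tV)=1+O(t^2)$, the first two
derivatives at $t=0$ give
\begin{equation}
\label{eq:diagonal}
\sum_j\psi'(L_j)V_j=0,
\qquad
\|V\|_{\ent}^2=\frac{\sum_j\psi''(L_j)V_j^2}{\sum_j|\psi'(L_j)|L_j}.
\end{equation}
Here $-\psi'(x)=e^x/(1+e^x)^2$ decreases for $x>0$, and
$\psi''(x)=|\psi'(x)|\tanh(x/2)$. In particular,
$|\psi'(x)|\asymp\psi''(x)\asymp e^{-x}$ on every interval
$[\delta,\infty)$ with $\delta>0$.

\section{Entropy metric on the shift locus}
\label{sec:metric}

We begin in Section \ref{subsec:coordinates} with coordinates in which
wringing is affine. Section \ref{subsec:norm} defines the metric and
estimates its norm. Section \ref{subsec:short} proves \eqref{eq:key}, and
Section \ref{subsec:metric} deduces Proposition \ref{prop:metric}.

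\subsection{Critical B\"ottcher coordinates}
\label{subsec:coordinates}

\begin{lemma}
\label{lem:chart}
For every $p\in\Sx$ there are an open neighborhood $U\Subset\Sx$ of $p$,
a ball $B\subset\mathbb C^N$, and a proper holomorphic map
$F=g+i\theta\colon U\to B$ such that $p$ is the only preimage of the
center of $B$. Both $U$ and $B$ can be taken arbitrarily small. Moreover,
generic points are dense in $\Sx$.
\end{lemma}

\begin{proof}
Choose $n$ so that $p$ lies in the open set $\Omega:=\{D^nh_N>h_1\}$. By
(P3), the map $\Phi:=\bigl(\varphi_f(f^n(c_i))\bigr)_{i=1}^N$ is
holomorphic on $\Omega$, and $\log|\Phi_i|=D^ng_i$. Each fiber of $\Phi$
is a closed subset of a fiber of $g$, so it is compact by (P1). A
holomorphic map from an open subset of $\mathbb C^N$ to $\mathbb C^N$
with compact fibers has finite fibers and is open
\cite[Sections 14.3 and 15.1]{Rudin}. Hence $g$ is open, which gives the
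density statement.

Take a small ball $W$ about $p$ such that $\overline W$ contains no other
point of $\Phi^{-1}(\Phi(p))$, and choose a branch $F:=D^{-n}\log\Phi$
near $\overline W$. Let $B$ be a ball centered at $F(p)$ and disjoint from
$F(\partial W)$, and set $U:=W\cap F^{-1}(B)$. For compact $K\subset B$,
the set $U\cap F^{-1}(K)=\overline W\cap F^{-1}(K)$ is compact, so
$F\colon U\to B$ is proper.
\end{proof}

\begin{lemma}
\label{lem:affine}
Let $f\in U$ be generic, with moduli $m_j$ and matrix $P$. For $w$ near
$\mathbf i$,
\begin{equation}
\label{eq:affine}
F(w\cdot f)=-iP\,(m_1w_1,\ldots,m_Nw_N)+\mathrm{const}.
\end{equation}
Consequently, $F$ is a local biholomorphism at $f$, and so is the orbit
map $w\mapsto w\cdot f$ at $\mathbf i$.
\end{lemma}

\begin{proof}
By (P4) and \eqref{eq:P}, the maps $F(w\cdot f)$ and $-iP(m_jw_j)_j$ are
holomorphic in $w$ and have the same real part $P(m_j\Im w_j)_j$. So they
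differ by a constant. The right-hand side of \eqref{eq:affine} is
invertible, and all spaces have dimension $N$, so the chain rule gives the
last assertion.
\end{proof}

A tangent vector $v$ at a generic point is therefore the image, under the
derivative of the orbit map, of a unique vector
$\xi+i\sigma\in\mathbb C^N$. The numbers $\xi_j$ are the \emph{twist
speeds} of $v$. Set
\[
\tau(v):=\sum_{j=1}^Nm_j|\xi_j|,
\]
and call $v$ \emph{pure height} if $\tau(v)=0$. By \eqref{eq:affine} we
have $d\theta(v)=-P(m_j\xi_j)_j$. Only finitely many matrices $P$ occur
on $U$, so
\begin{equation}
\label{eq:theta}
\tau(v)\asymp|d\theta(v)|
\quad\text{uniformly over the generic points of }U.
\end{equation}
By \eqref{eq:commute}, global stretching by $s$ is smooth on $\Sg$, and
its derivative $s_*$ divides the twist speeds by $s$. Since the moduli are
multiplied by $s$,
\begin{equation}
\label{eq:scaling}
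\tau(s_*v)=\tau(v),\qquad dr(s_*v)=dr(v),\qquad dh_1(s_*v)=s\,dh_1(v).
\end{equation}

\subsection{The split entropy norm}
\label{subsec:norm}

The next two definitions are those of \cite[Sections 3.2 and 3.4]{HN}.
For generic $f$, let $d_j$ be the least common multiple of the degrees of
the maps $f^n\colon A\to A_j$, over all $n$ and all components $A$ of
$f^{-n}(A_j)$. Put $H:=\max\{h_1,1/h_N\}$.

\begin{definition}
\label{def:norm}
Let $v$ be a tangent vector at $[f]\in\Sg$. In $\mathbb R^{2N}$, set
\[
\ell:=(h_1,r,1,\ldots,1),\qquad
u_H:=(dh_1(v),dr(v),0,\ldots,0),\qquad
u_T:=(0,\ldots,0,a_1,\ldots,a_N),
\]
where
\[
a_j:=\frac{\xi_j}{H\max\{1,d_j/m_j\}}
=\frac{m_j\xi_j}{H\max\{m_j,d_j\}}.
\]
The \emph{split entropy norm} of $v$ is
$\|v\|:=\|dQ_\ell(u_H)\|_{\ent}+\|dQ_\ell(u_T)\|_{\ent}$.
\end{definition}

\begin{definition}
\label{def:rho}
A continuous curve in $\SD$ is \emph{admissible} if it is constant or is
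a finite concatenation of pieces of two kinds:
\begin{enumerate}
\item piecewise $C^1$ curves in $\Sg$;
\item curves that, away from their endpoints, lie in $\Sg$, are smooth,
and have pure-height tangent vectors.
\end{enumerate}
The infimum of $\int\|\dot\gamma\|\,dt$ over the admissible curves
$\gamma$ joining two points is denoted by $\rho_D$.
\end{definition}

The function $\rho_D$ is symmetric and satisfies the triangle inequality.
For now it takes values in $[0,\infty]$.

For $0<\varepsilon<1$, let $E_\varepsilon\subset\SD$ be the set where
$h_1\geq\varepsilon$ and $h_N\geq\varepsilon h_1$. If $D=2$, we require in
addition that $h_1\leq1/\varepsilon$. Every compact subset of $\SD$ lies
in some $E_\varepsilon$.

\begin{lemma}
\label{lem:norm}
There are $C,c>0$, depending on $\varepsilon$, such that every tangent
vector $v$ at a generic point of $E_\varepsilon$ satisfies
\begin{align}
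\|v\|&\leq C\bigl(|dr(v)|+e^{-ch_1}|dh_1(v)|+h_1^{-1}\tau(v)\bigr),
\label{eq:upper}\\
\|v\|&\geq c\,\bigl(|dr(v)|+e^{-Ch_1}|dh_1(v)|+h_1^{-2}\tau(v)\bigr).
\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $\varepsilon$ and $D$.
Write $\ent=\ent(\ell)$ and $L=\ent\ell$. All entries of $\ell$ are at
least $\varepsilon$, and the two entries $\ell_N,\ell_{2N}$ are at most
$1/\varepsilon$. Hence \eqref{eq:entropy} gives
$2\psi(\ent/\varepsilon)\leq\frac12\leq2N\psi(\varepsilon\ent)$, so
$\ent\asymp1$. Thus $L_1\asymp h_1\gtrsim1$, while $L_j\asymp1$ if
$j\geq2$ or $j=N$. The denominator in \eqref{eq:diagonal} is then
comparable to $1$, and
\[
\|V\|_{\ent}\asymp|V|_L,
\qquad\text{where}\quad
|V|_L:=\sum_je^{-L_j/2}|V_j|.
\]
Note also that $|\ell|_L\lesssim1$.

Let $u$ be $u_H$ or $u_T$. Then $V:=dQ_\ell(u)=\ent u+\eta\ell$, where
$\eta=d\ent_\ell(u)$. The first identity in \eqref{eq:diagonal} gives
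$|\eta|\lesssim|u|_L$, so $|V|_L\lesssim|u|_L$. Conversely, $u_j=0$ for
$j=2N$ or for $j=N$. For that index $V_j=\eta\ell_j$, so
$|\eta|\lesssim|V|_L$ and hence $|u|_L\lesssim|V|_L$. We conclude that
\[
\|v\|\asymp|u_H|_L+|u_T|_L
\asymp|dr(v)|+e^{-L_1/2}|dh_1(v)|
+\sum_j\frac{m_j|\xi_j|}{H\max\{m_j,d_j\}}.
\]

On $E_\varepsilon$ we have $H\asymp h_1$, $m_j\leq Dh_1$ and $d_j\geq1$.
It therefore remains to show that $d_j\lesssim1$. Each component of
$\{G_f<h_N\}$ is an unbranched cover of a component of $\{G_f<Dh_N\}$, and
the latter is simply connected by the maximum principle. So $f$ is
injective on each component of $\{G_f<h_N\}$. Fix $k$ with
$D^{-k}\leq\varepsilon$. For $n>k$ we have
$f^{-n}(A_j)\subset\{G_f<h_N\}$. Every degree in the definition of $d_j$
is thus a product of at most $k$ integers in $[1,D]$, and $d_j$ divides
$(D!)^k$.
\end{proof}

\subsection{Short paths}
\label{subsec:short}

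\begin{proposition}
\label{prop:short}
Let $p\in\Sx$. There are a map $F=g+i\theta\colon U\to B$ as in Lemma
\ref{lem:chart} and a constant $C$ such that \eqref{eq:key} holds for all
$q\in U$ and $s=1$. If $D\geq3$, it holds for all $q\in U$ and all
$s\geq1$.
\end{proposition}

\begin{proof}
Take $B$ so small that every wall meeting $\Re B$ contains $g(p)$. There
is $\varepsilon$ such that $s\cdot[f]\in E_\varepsilon$ for all $f\in U$
and all $s$ allowed in the statement. By \eqref{eq:upper},
\eqref{eq:scaling} and \eqref{eq:theta}, tangent vectors at generic points
of $U$ satisfy
\begin{equation}
\label{eq:speed}
\|s_*v\|
\lesssim|dr(v)|+se^{-c\varepsilon s}|dh_1(v)|+s^{-1}\tau(v)
\lesssim|dg(v)|+s^{-1}|d\theta(v)|,
\end{equation}
with constants depending only on $U$.

Suppose first that $q\in U$ is generic. Consider the path in $B$ made of
the two segments
\[
F(q)=g(q)+i\theta(q)
\ \longrightarrow\ g(q)+i\theta(p)
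\ \longrightarrow\ g(p)+i\theta(p)=F(p).
\]
Its real part meets no wall before the final point. Indeed, a wall
through an interior point of the segment $[g(q),g(p)]$ would contain
$g(p)$, and hence also $g(q)$.

Over the points of $B$ whose real part lies on no wall, $F$ is a proper
local biholomorphism by Lemma \ref{lem:affine}, and so it is a covering
map. The path, with its final point omitted, therefore lifts to a path of
generic points of $U$ starting at $q$. Since $F$ is proper and
$F^{-1}(F(p))=\{p\}$, the lift converges to $p$. It is smooth over each
segment, and over the second it is pure height by \eqref{eq:theta}.

Project this path to $\SD$ and stretch it by $s$. By (P5) and
\eqref{eq:scaling}, the result is an admissible curve from $s\cdot[q]$ to
$s\cdot[p]$. Integrating \eqref{eq:speed} along the two segments gives
\eqref{eq:key}.

Now let $q\in U$ be arbitrary, fix $s$, and choose generic points
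$q_k\to q$. The case just proved, applied with center $q$, shows that
$\rho_D(s\cdot[q],s\cdot[q_k])\to0$. By the triangle inequality,
\eqref{eq:key} for the pair $p,q_k$ passes to the limit.
\end{proof}

\subsection{The metric}
\label{subsec:metric}

All our lower bounds for $\rho_D$ come from the following observation.

\begin{lemma}
\label{lem:lipschitz}
Let $\chi\colon\SD\to\mathbb R$ be continuous. Suppose that $\chi$ is
$C^1$ on $\Sg$, with $|d\chi(v)|\leq C\|v\|$ there. Then $\chi$ is
$C$-Lipschitz with respect to $\rho_D$.
\end{lemma}

\begin{proof}
Integrate $d\chi$ along the interior of each piece of an admissible curve,
and use the continuity of $\chi$ at the endpoints of the piece.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:metric}]
Proposition \ref{prop:short} with $s=1$ shows that $\rho_D([p],[q])\to0$
as $[q]\to[p]$. In particular, the classes of the equivalence relation
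$\rho_D<\infty$ are open, so $\rho_D$ is finite by (P2).

It remains to show that every neighborhood $O$ of $[p]$ contains a
$\rho_D$-ball about $[p]$. Choose $F\colon U\to B$ at $p$ so that $U$
projects into $O$. Since $g$ is a rearrangement of $(h_1,h_1r)$,
estimates \eqref{eq:theta} and \eqref{eq:lower} give
$|dF(v)|\lesssim\|v\|$ at the generic points of $U$. Let $b\geq0$ be a
smooth function with compact support in $B$ and $b(F(p))=1$. By
properness, $b\circ F$ has compact support in $U$, so it extends by zero
to $\Sx$. The sum of its $\Gamma$-translates descends to a function $\chi$
on $\SD$, which is $C$-Lipschitz for some $C>0$ by Lemma
\ref{lem:lipschitz}. We have $\chi([p])\geq1$, and $\chi=0$ outside $O$.
Hence $O$ contains the open ball of radius $1/C$ about $[p]$.
\end{proof}

\section{The metric completion}
\label{sec:completion}

Section \ref{subsec:quadratic} settles degree two. For $D\geq3$, we
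construct $\Psi$ in Section \ref{subsec:collapse} and prove a separation
estimate in Section \ref{subsec:separation}. Section \ref{subsec:proof}
combines these results. We keep the symbol $\rho_D$ for the distance on
$\Shat$.

\subsection{The quadratic case}
\label{subsec:quadratic}

\begin{proposition}
\label{prop:quadratic}
Bounded subsets of $(\mathcal S_2,\rho_2)$ are relatively compact. In
particular, this space is complete.
\end{proposition}

\begin{proof}
There are no walls when $D=2$. The map $L=(L_1,L_2):=Q(h_1,1)$ is smooth
on $\mathcal S_2$, and $\|v\|\geq\|dL(v)\|_{\ent}$. At a given point, let
$x\leq y$ be the entries of $L$, and let $\dot x,\dot y$ be the
corresponding entries of $dL(v)$. Equation \eqref{eq:entropy} reads
\begin{equation}
\label{eq:two-petals}
(e^x-1)(e^y-1)=4.
\end{equation}
Thus $y\geq\log3$ and $x\leq4/(e^y-1)\leq6e^{-y}$. By
\eqref{eq:diagonal}, we have $|\dot x|\leq|\dot y|$ and
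\[
\|v\|^2\geq\frac{\psi''(y)\,\dot y^2}{x+ye^{-y}}\gtrsim\frac{\dot y^2}{y}.
\]
By Lemma \ref{lem:lipschitz}, the function $\sqrt{L_1+L_2}$ is therefore
Lipschitz. On a bounded set, $L_1$ and $L_2$ are then bounded above, and
by \eqref{eq:two-petals} they are bounded away from zero. So
$h_1=L_1/L_2$ stays in a compact subset of $\mathbb R_{>0}$. The claim
follows from (P1) and Proposition \ref{prop:metric}.
\end{proof}

\subsection{Collapse of the height fibers}
\label{subsec:collapse}

In this subsection and the next, $D\geq3$.

\begin{proposition}
\label{prop:collapse}
There is a continuous map $\Psi\colon\PST\to\Cinf$ with the following
property. For every $0<\varepsilon<1$ there are $C,c>0$ such that
\begin{equation}
\label{eq:ray}
\rho_D\bigl(s\cdot p,\Psi(\hat\pi(p))\bigr)\leq Ce^{-cs}
\end{equation}
whenever $s\geq1$, $p\in\Sigma$ and $h_N(p)>\varepsilon$.
\end{proposition}

\begin{proof}
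Let $p\in\Sigma$ be generic, with $h_N(p)>\varepsilon$. The ray
$s\mapsto s\cdot p$, $s\geq1$, is a smooth pure-height curve in
$E_\varepsilon$, along which $h_1=s$ and $r$ is constant. Integrating
\eqref{eq:upper} gives
\[
\rho_D(s\cdot p,s'\cdot p)\leq Ce^{-cs},\qquad 1\leq s\leq s'.
\]
Generic points are dense in $\Sigma$, so by (P5) and Proposition
\ref{prop:metric} the same bound holds for non-generic $p$. Hence
$\beta(p):=\lim_{s\to\infty}s\cdot p$ exists in $\Shat$, and
$\rho_D(s\cdot p,\beta(p))\leq Ce^{-cs}$. The convergence is locally
uniform, so $\beta$ is continuous on $\Sigma$. Since $h_1$ is continuous on
$(\SD,\rho_D)$, the point $\beta(p)$ is not in $\SD$. Thus
$\beta(p)\in\Cinf$.

Next, lift $p$ to $\tilde p\in\Sx$. A point $q$ near $p$ with
$\mathcal G(q)=\mathcal G(p)$ has a lift $\tilde q$ near $\tilde p$. The
vector $g(\tilde q)$ is one of the finitely many rearrangements of
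$g(\tilde p)$, so it equals $g(\tilde p)$ if $\tilde q$ is close enough to
$\tilde p$. Then \eqref{eq:key} gives
$\rho_D(s\cdot p,s\cdot q)=O(1/s)$, and $\beta(q)=\beta(p)$.

So $\beta$ is locally constant on each fiber of $\mathcal G|_\Sigma$, and
therefore constant on each connected component of a fiber. Since
$\hat\pi|_\Sigma$ is a quotient map, $\beta=\Psi\circ\hat\pi$ with $\Psi$
continuous.
\end{proof}

\subsection{Separation at infinity}
\label{subsec:separation}

\begin{proposition}
\label{prop:separation}
Let $\mathcal V$ be an open neighborhood of $\zeta\in\PST$, and let
$R\geq1$. There is $\delta>0$ such that every $[f]\in\SD$ with
$\rho_D([f],\Psi(\zeta))<\delta$ satisfies $h_1(f)>R$ and
$\hat\pi([f])\in\mathcal V$.
\end{proposition}

\begin{proof}
The point $\zeta$ is a connected component $Z$ of a compact fiber
$X=\{p\in\Sigma:r(p)=r_0\}$. It is contained in the open subset
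$O:=\Sigma\cap\hat\pi^{-1}(\mathcal V)$ of $\Sigma$. In a compact
Hausdorff space, a component is the intersection of the clopen sets
containing it \cite[Theorem 6.1.23]{Eng}. By compactness, some clopen
subset $X_0$ of $X$ satisfies $Z\subset X_0\subset O$. Since $\Sigma$ is
locally compact, $X_0$ has an open neighborhood $W\subset O$ whose closure
in $\Sigma$ is compact and disjoint from $X\setminus X_0$. Then
$\partial W\cap X=\emptyset$, so the compact set $r(\partial W)$ does not
contain $r_0$.

Choose a smooth function $b$ with compact support in
$\mathbb R_{>0}^{N-1}\setminus r(\partial W)$ and with $b(r_0)=1$. Choose
a smooth function $\kappa$ that equals $0$ on $(-\infty,R]$ and $1$ on
$[R+1,\infty)$. For $s>0$ and $p\in\Sigma$, define
\[
\chi(s\cdot p):=
\begin{cases}
\kappa(s)\,b(r(p)),&p\in W,\\
0,&p\notin W.
\end{cases}
\]
Because $b\circ r$ vanishes near $\partial W$, the function $\chi$ agrees
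near each point of $\SD$ either with $0$ or with $\kappa(h_1)b(r)$. Its
support lies in some $E_\varepsilon$, and $\kappa'$ has compact support.
Hence \eqref{eq:lower} gives
\[
|d\chi(v)|\lesssim\|v\|\quad\text{on }\Sg.
\]
By Lemma \ref{lem:lipschitz}, $\chi$ extends to a $C$-Lipschitz function
on $\Shat$ for some $C>0$. For $p\in Z$ and large $s$ we have
$\chi(s\cdot p)=1$, so $\chi(\Psi(\zeta))=1$. If
$\rho_D([f],\Psi(\zeta))<1/C$, then $\chi([f])\neq0$, which forces
$h_1(f)>R$ and $\hat\pi([f])\in\mathcal V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $D=2$ is Proposition \ref{prop:quadratic}. Let $D\geq3$. By
Proposition \ref{prop:collapse}, the set $\Cinf$ is non-empty, so
$(\SD,\rho_D)$ is incomplete.

We first prove the convergence criterion. Write $[f_k]=s_k\cdot p_k$ with
$s_k=h_1(f_k)$ and $p_k\in\Sigma$. If $s_k\to+\infty$ and
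$\hat\pi(p_k)\to\zeta$, then $h_N(p_k)$ has a positive limit, because $h_N$
descends continuously to $\PST$. Estimate \eqref{eq:ray} and the
continuity of $\Psi$ now give $[f_k]\to\Psi(\zeta)$. The converse is
immediate from Proposition \ref{prop:separation}.

Next, let $x\in\Cinf$. It is the limit of a sequence $s_k\cdot p_k$ with
$s_k\to+\infty$ and with $r(p_k)$ converging to a positive vector. By
(P1), a subsequence of $(p_k)$ converges to some $p\in\Sigma$, and the
criterion gives $x=\Psi(\hat\pi(p))$. So $\Psi$ is surjective.

Finally, let $\mathcal V$ be an open neighborhood of $\zeta$, and take
$\delta$ from Proposition \ref{prop:separation} with $R=1$. Suppose that
$\rho_D(\Psi(\zeta'),\Psi(\zeta))<\delta$, and write $\zeta'=\hat\pi(q)$
with $q\in\Sigma$. For large $s$, the point $s\cdot q$ lies within $\delta$
of $\Psi(\zeta)$, so $\zeta'=\hat\pi(s\cdot q)\in\mathcal V$. Since points
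of $\PST$ are closed, this shows that $\Psi$ is injective. It also shows
that $\Psi^{-1}$ is continuous. Hence $\Psi$ is a homeomorphism.
\end{proof}

\end{document}
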